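\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}

\title[Energy asymptotics for general domains and potentials]{Energy asymptotics in the Brezis--Nirenberg problem. General domains and potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S(V)$ be the best constant in the critical Sobolev inequality for $-\Delta+V$ on an open set $\Omega\subset\R^N$, $N\ge3$. For every $\Omega$ and every $V\in L^{N/2}(\Omega)$ we express the deficit $S(0)-S(V)$, when it is small, through a linear Dirichlet problem. The error is a higher power of the deficit, uniformly in $\Omega$. For $N\geq4$ every power below $N/(N-2)$ is admissible and no larger one is. We deduce that the asymptotics of $S(\eps V)$ found by Frank, K\"onig and Kova\v r\'ik hold on all bounded open sets, provided the Robin function is extended to the boundary. For $N=4$, where their theorem gives the logarithm of the deficit, we find the deficit itself, with an exponentially small relative error. We also describe almost minimizers.
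\end{abstract}

\maketitle

\section{\bf Introduction and main results}

\subsection{Setting of the problem}
Let $N\ge3$, $q=\frac{2N}{N-2}$, and let $\Omega\subset\R^N$ be open and non-empty. We write $H^1_0(\Omega)$ for the closure of $C_c^\infty(\Omega)$ in the homogeneous space $\dot H^1(\R^N)$. The Brezis--Nirenberg problem for a real potential $V\in L^{N/2}(\Omega)$ is
\[
S(V):=\inf_{0\not\equiv u\in H^1_0(\Omega)}\mathcal S_V[u],\qquad
\mathcal S_V[u]:=\frac{\int_\Omega(|\nabla u|^2+Vu^2)\,dy}{\|u\|_q^2}.
\]
Concentrating test functions show that $S(V)\le S_N$, where $S_N=S(0)$ is the sharp Sobolev constant. By \cite{BN}, the inequality is strict if $N\ge4$ and $V$ is continuous and negative somewhere. Frank, K\"onig and Kova\v r\'ik \cite{FKK} quantified this. For such $V\in C(\overline\Omega)$ and bounded $\Omega$ with $C^2$ boundary they proved that, as $\eps\to0+$,
\begin{equation}\label{fkk}
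S_N-S(\eps V)=
\begin{cases}
(C_N\sigma_N+o(1))\,\eps^{\frac{N-2}{N-4}},&N\ge5,\\[2pt]
\exp\big(-\frac{4+o(1)}{\sigma_4\,\eps}\big),&N=4,
\end{cases}
\end{equation}
with constants that we recall below.

For $N=4$ this leaves a factor $e^{o(1/\eps)}$ undetermined, and in all dimensions it requires regularity of $\Omega$ and $V$. Our aim is to determine the deficit $S_N-S(\eps V)$ up to a factor $1+o(1)$ for all open sets and all $V\in L^{N/2}$, and then to evaluate the result for continuous $V$.

\textbf{Notation.} We write $\|\cdot\|$ for the $L^2$ norm, $V_-=\max\{-V,0\}$ and $\Omega^c=\R^N\setminus\Omega$. The Sobolev optimizers are, up to multiples,
\[
U_{x,\lambda}(y)=\lambda^{\frac{N-2}2}(1+\lambda^2|x-y|^2)^{-\frac{N-2}2},\qquad x\in\R^N,\ \lambda>0 .
\]
They solve $-\Delta U=N(N-2)U^{q-1}$. We set
\[
k_N:=\|U_{x,\lambda}\|_q^{-2}=\Big(\frac{S_N}{N(N-2)}\Big)^{\frac{2-N}2},\qquad \gamma_N:=(N-2)|\Sph^{N-1}|.
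\]
If $S(V)>0$, the form of $-\Delta+V$ is coercive, and we define
\begin{align}
\cD_V(x,\lambda)&:=\min_{u\in H^1_0(\Omega)}\Big(\int_{\R^N}|\nabla(u-U_{x,\lambda})|^2\,dy+\int_\Omega Vu^2\,dy\Big),\label{defD}\\
E(V)&:=k_N\inf_{x\in\R^N,\,\lambda>0}\cD_V(x,\lambda).\notag
\end{align}
The minimizer in \eqref{defD} is the solution $P_VU_{x,\lambda}\in H^1_0(\Omega)$ of the \emph{linear} equation $(-\Delta+V)u=-\Delta U_{x,\lambda}$ in $\Omega$. We abbreviate $P=P_0$. This is the orthogonal projection of $\dot H^1(\R^N)$ onto $H^1_0(\Omega)$.

For bounded $\Omega$ and $x\in\Omega$, let $G_x=|x-\cdot|^{2-N}-H_x$ be the Dirichlet Green's function with pole $x$. For all $x\in\R^N$ we put
\[
\phi_\lambda(x):=\gamma_N^{-1}\lambda^{N-2}\cD_0(x,\lambda),\qquad \phi(x):=\sup_{\lambda>0}\phi_\lambda(x)\in(0,\infty].
\]
By Lemma \ref{robin}, $\phi$ is lower semicontinuous and agrees in $\Omega$ with the Robin function $H_x(x)$. If $\Omega$ is Lipschitz, then $\phi=\infty$ on $\partial\Omega$.

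\subsection{Main results}
Let $p_N:=\frac N{N-2}$ for $N\ge4$ and $p_3:=\frac32$. The first theorem contains no regularity assumption and no small parameter.

\begin{thm}\label{main}
Let $N\ge3$, $1<p<p_N$ and $M>0$. There is $C=C(N,p,M)$ such that for every non-empty open $\Omega\subset\R^N$ and every $V\in L^{N/2}(\Omega)$ with $\|V_-\|_{N/2}\le M$ and $S(V)\ge S_N/2$,
\begin{equation}\label{main1}
|S(V)-S_N-E(V)|\le C\,(S_N-S(V))^p .
\end{equation}
Moreover, for every $u\in H^1_0(\Omega)$ with $\|u\|_q=\|U_{0,1}\|_q$ there are $x\in\R^N$, $\lambda>0$ and a choice of sign such that
\begin{equation}\label{main2}
\|\nabla(u\mp P_VU_{x,\lambda})\|^2+\big(k_N\cD_V(x,\lambda)-E(V)\big)\le C\big(\mathcal S_V[u]-S(V)+(S_N-S(V))^p\big).
\end{equation}
\end{thm}

Since $0\le S_N-S(\eps V)\le\eps\|V_-\|_{N/2}$, it follows that for any $\Omega$ and any $V\in L^{N/2}(\Omega)$,
\begin{equation}\label{main3}
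S(\eps V)=S_N+E(\eps V)+O(|E(\eps V)|^p)\qquad\text{as }\eps\to0+ .
\end{equation}
We evaluate $E(\eps V)$ under the following hypothesis, which imposes nothing on $\partial\Omega$.

\begin{assumption}\label{ass}
$N\ge4$, the open set $\Omega$ is bounded, and $V\in C(\overline\Omega)$ is negative somewhere.
\end{assumption}

The function $\Theta:=V_-\,\phi^{-2/(N-2)}$ is upper semicontinuous on $\overline\Omega$. Let $\cM\subset\overline\Omega$ be the compact set of its maximum points, and put
\[
\sigma_4:=\max_{\overline\Omega}\Theta\quad(N=4),\qquad \sigma_N:=\max_{\overline\Omega}\Theta^{\frac{N-2}{N-4}}\quad(N\ge5).
\]
Further, let $b_4:=2\pi^2$ and, for $N\ge5$,
\[
b_N:=\int_{\R^N}\frac{dz}{(1+|z|^2)^{N-2}},\qquad
C_N:=k_N\,\frac{N-4}{N-2}\;b_N^{\frac{N-2}{N-4}}\Big(\frac{(N-2)\gamma_N}2\Big)^{-\frac2{N-4}} .
\]
For $C^2$ domains these are the constants of \cite{FKK}.

\begin{thm}\label{rough}
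Under Assumption \ref{ass}, the asymptotics \eqref{fkk} hold.
\end{thm}

Now let $N=4$ and let $V$ be locally H\"older continuous in $\Omega$. For $x\in\Omega$ define
\begin{align*}
\psi(x)&:=\lim_{r\to0}\Big(\frac1{2\pi^2}\int_{\Omega\setminus B_r(x)}VG_x^2\,dy+V(x)\log r\Big),\\
\Phi_\eps(x)&:=\phi(x)+\frac\eps2\,\psi(x)-\frac{\eps^2}{4\pi^2}\int_\Omega VG_x\,(-\Delta+\eps V)^{-1}(VG_x)\,dy,
\end{align*}
where the inverse is taken with Dirichlet conditions. Where $V(x)<0$ we set
\[
\cA(x):=\sqrt6\,\pi\,|V(x)|\exp\Big(-2-\frac{2\psi(x)}{|V(x)|}\Big).
\]

\begin{thm}\label{four}
In addition to Assumption \ref{ass}, let $N=4$, let $V$ be locally H\"older continuous in $\Omega$, and let $\cM\subset\Omega$ (which is automatic for Lipschitz $\Omega$). Let $K\subset\{x\in\Omega:V(x)<0\}$ be a compact neighborhood of $\cM$. Then, for some $c>0$,
\begin{equation}\label{four1}
S_4-S(\eps V)=\big(1+O(e^{-c/\eps})\big)\,\frac{\sqrt6\,\pi}{e^2}\,\eps\,\max_{x\in K}|V(x)|\exp\Big(-\frac{4\Phi_\eps(x)}{\eps|V(x)|}\Big).
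\end{equation}
In particular,
\begin{equation}\label{four2}
S_4-S(\eps V)=\big(\max_{\cM}\cA+o(1)\big)\,\eps\,e^{-4/(\sigma_4\eps)}.
\end{equation}
\end{thm}

For the unit ball and $V=-1$ one has $\cM=\{0\}$, $G_0=|y|^{-2}-1$, $\sigma_4=1$ and $\psi(0)=\frac34$. Thus $S_4-S(-\eps)\sim\sqrt6\,\pi\,e^{-7/2}\,\eps\,e^{-4/\eps}$.

We turn to almost minimizers. In dimension four, the function $\cA$ selects the concentration point among the points of $\cM$.

\begin{thm}\label{minim}
Under Assumption \ref{ass}, let $u_\eps\in H^1_0(\Omega)$ satisfy $\|u_\eps\|_q=\|U_{0,1}\|_q$ and $\mathcal S_{\eps V}[u_\eps]-S(\eps V)=o(S_N-S(\eps V))$. Then
\[
u_\eps=\pm P_{\eps V}U_{x_\eps,\lambda_\eps}+w_\eps,\qquad \|\nabla w_\eps\|^2=o(S_N-S(\eps V)),
\]
where, along a subsequence, $x_\eps\to x_0\in\cM$ and
\begin{equation}\label{speed}
\eps\lambda_\eps^{N-4}\to\frac{(N-2)\gamma_N\,\phi(x_0)}{2b_N|V(x_0)|}\quad(N\ge5),\qquad \eps\log\lambda_\eps\to\frac2{\sigma_4}\quad(N=4).
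\end{equation}
Under the hypotheses of Theorem \ref{four} one has in addition
\begin{equation}\label{speed4}
\cA(x_0)=\max_{\cM}\cA,\qquad \lambda_\eps=(1+o(1))\exp\Big(\frac2{\sigma_4\eps}+1+\frac{\psi(x_0)}{|V(x_0)|}\Big).
\end{equation}
\end{thm}

Finally, the number $p_N$ is optimal for $N\geq 4$, and boundary points must be allowed in the definition of $\sigma_N$.

\begin{prop}\label{sharp}
{\rm(a)} Inequality \eqref{main1} fails if $N\ge5$ and $p>p_N$, and if $N=4$ and $p\ge p_4$.

{\rm(b)} For $N\ge5$ and every $L>0$ there is a bounded open set with $0\in\partial\Omega$, $\phi(0)\le4$ and $\phi\ge L$ in $\Omega$. In particular, if $L>4$ and $V=-1$, then $\cM\subset\partial\Omega$, and \eqref{fkk} becomes false when $\sigma_N$ is computed over $\Omega$ only.
\end{prop}

We do not decide whether \eqref{main1} holds at $p=p_N$ for $N\ne4$, nor whether $p_3$ is optimal.

\subsection{Discussion}
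The closest earlier work is \cite{FKK}. It extends results of Takahashi \cite{T} for constant $V$, which rest on the blow-up analysis of Han \cite{Han} and Rey \cite{Rey}. The three-dimensional problem, with a critical potential as starting point, is treated in \cite{FKK3}. Later, K\"onig and Laurain \cite{KL} analyzed solutions with several bubbles. In dimension four, Pistoia and Rocci \cite{PR} constructed concentrating solutions, and Cingolani, Yang and Zhao \cite{CYZ} studied the linearized spectrum. He, Liu, Wei and Wu \cite{HLWW} described one-bubble blow-up when a constant potential tends to a non-zero limit. These papers work on regular domains, and in \cite{FKK,KL,PR,CYZ} the four-dimensional scale is described by the limit of $\eps\log\lambda_\eps$. We are not aware of an earlier version of Theorem \ref{main} or of the constants in \eqref{four2} and \eqref{speed4}.

For $\Omega=\R^N$ and $V=0$, inequality \eqref{main2} is a form of the stability inequality of Bianchi and Egnell \cite{BE}. Stability for almost \emph{solutions} of the Brezis--Nirenberg equation on smooth domains is due to Chen, Kim and Wei \cite{CKW}. The idea of extending the Robin function to an irregular boundary, and the discovery that its minimum may lie there, are due to Flucher, Garroni and M\"uller \cite{FGM}. Pistoia and Rey \cite{PRey} found the resulting boundary blow-up in a related problem. Proposition \ref{sharp}(b) is an example of the same kind.

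The proof in \cite{FKK} expands the energy around $PU_{x,\lambda}$ and bounds the terms one by one. In the generality of Theorem \ref{main}, the positive and negative contributions to $\cD_V$ may be much larger than their sum, so we argue differently. We move to the sphere, normalize the center of mass, and insert the product of $u$ with each Sobolev optimizer into the inequality defining $S(V)$. Averaging at one scale shows that the squared distance from an almost minimizer to a constant is at most of the order of the deficit. This step develops Hersch's argument \cite{He}, which Druet \cite{Dr} used for the three-dimensional Brezis--Nirenberg problem and Frank and Lieb \cite{FL} used for sharp inequalities. To gain a power of the deficit, we regard the inequalities at all scales as a lower bound for an eigenfunction on hyperbolic space. We then prove a gradient estimate of the type known for positive eigenfunctions \cite{LW}. The reduction to non-negative functions follows \cite{DEFFL}.

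Section \ref{s2} contains the upper bound and the expansions of $\cD_{\eps V}$. The lower bound is proved in Sections \ref{s3} and \ref{s4}, and the theorems in Section \ref{s5}. The appendix treats the Robin function and two facts about kernels on the sphere.

\section{\bf Upper bound}\label{s2}

From now on we write
\[
s:=S(V)/S_N,\qquad\delta:=1-s,
\]
and we often drop the indices of $U_{x,\lambda}$. Using $P_VU$ as a trial function gives one half of \eqref{main1}, with a remainder that will be needed for Proposition \ref{sharp}.

\begin{lem}\label{upper}
If $S(V)>0$, then for all $x$ and $\lambda$,
\[
k_N\cD_V(x,\lambda)+S_N\frac\delta s\ \ge\ S_N\,\frac{\int_{\Omega^c}U^q\,dy}{\int_{\R^N}U^q\,dy}\ \ge0 .
\]
\end{lem}

\begin{proof}
Let $f=-\Delta U$ and $a=\int_\Omega fP_VU\,dy$. Then $\cD_V=\|\nabla U\|^2-a$ and $k_N\|\nabla U\|^2=S_N$. By the equation for $P_VU$ and H\"older's inequality,
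\[
S(V)\|P_VU\|_q^2\le a\le\|f\|_{L^{q'}(\Omega)}\|P_VU\|_q .
\]
Put $m=\int_\Omega U^q/\int_{\R^N}U^q$. Since $\|f\|_{q'}^2=S_N\|\nabla U\|^2$ and $2/q'\ge1$, we get $a\le m\|\nabla U\|^2/s$. Hence $k_N\cD_V+S_N\delta/s=S_N/s-k_Na\ge S_N(1-m)$.
\end{proof}

In the rest of this section Assumption \ref{ass} holds and $\eps$ is small. Writing $u=PU+w$ in \eqref{defD} and minimizing over $w\in H^1_0(\Omega)$, we find
\begin{equation}\label{resolv}
\cD_{\eps V}=\cD_0+\eps\int_\Omega V(PU)^2\,dy-\eps^2\int_\Omega V\,PU\,(-\Delta+\eps V)^{-1}(V\,PU)\,dy .
\end{equation}
Here $(-\Delta+\eps V)^{-1}:L^{q'}(\Omega)\to L^q(\Omega)$ is bounded uniformly in $\eps$. Let $\ell(\lambda)=\lambda^{-2}$ if $N\ge5$ and $\ell(\lambda)=\lambda^{-2}\log\lambda$ if $N=4$.

\begin{prop}\label{exp}
If $\eps\to0$, $\lambda\to\infty$ and $x\to x_0\in\overline\Omega$, then
\begin{equation}\label{exp1}
\cD_{\eps V}(x,\lambda)=(1+o(1))\,\gamma_N\phi_\lambda(x)\,\lambda^{2-N}+b_N(V(x_0)+o(1))\,\eps\,\ell(\lambda).
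\end{equation}
If $\eps\to0$ and $\cD_{\eps V}(x_\eps,\lambda_\eps)\le0$, then $\lambda_\eps\to\infty$ and $\operatorname{dist}(x_\eps,\Omega)\to0$.
\end{prop}

\begin{proof}
Extend $V$ to a continuous function on $\R^N$ supported in a ball $B\supset\overline\Omega$. Scaling gives
\[
\int_BVU^2\,dy=b_N(V(x_0)+o(1))\ell(\lambda),\qquad \int_BU^2\,dy\le C\ell(\lambda).
\]
By the Sobolev inequality, $\|U-PU\|^2_{L^2(B)}\le C\cD_0$. Since $PU=0$ outside $\Omega$, the last two terms in \eqref{resolv} add up to
\[
\eps\int_BVU^2\,dy+O\big(\eps\,\ell^{1/2}\cD_0^{1/2}+\eps\cD_0+\eps^2\ell\big).
\]
The error is $O(\eps^{1/2}(\cD_0+\eps\ell))$, which proves \eqref{exp1}.

For the second claim, note that $\|PU\|\le C\|\nabla U\|\le C$. Thus $\cD_{\eps V}\le0$ and \eqref{resolv} imply $S_N\|U\|^2_{L^q(\Omega^c)}\le\cD_0\le C\eps$. As $\Omega$ is bounded, this forces $\lambda_\eps\to\infty$ and $\operatorname{dist}(x_\eps,\Omega)\to0$.
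\end{proof}

\begin{prop}\label{exp4}
Let $N=4$, let $V$ be locally H\"older continuous in $\Omega$, and let $K\subset\Omega$ be compact. Then $\psi$ is continuous on $K$. For some $a>0$, uniformly for $x\in K$ and small $\eps$, as $\lambda\to\infty$,
\[
\lambda^2\cD_{\eps V}(x,\lambda)=2\pi^2\Big(2\Phi_\eps(x)+\eps V(x)\big(\log\lambda-\tfrac12\big)\Big)+O(\lambda^{-a}).
\]
\end{prop}

\begin{proof}
Let $\alpha\in(0,1)$ be a H\"older exponent of $V$ near $K$, and put $\Gamma=\lambda U=(\lambda^{-2}+|x-\cdot|^2)^{-1}$. By Lemma \ref{robin}(b),
\[
\lambda^2\cD_0=4\pi^2\phi(x)+O(\lambda^{-2}),\qquad \lambda PU=\Gamma-H_x+O(\lambda^{-2})\quad\text{in }L^4(\Omega).
\]
The harmonic functions $H_x$ are bounded in $L^4$, hence also in $L^\infty$ near $K$, uniformly in $x\in K$. Moreover,
\begin{equation}\label{gam}
0\le|x-y|^{-2}-\Gamma(y)\le\min\{|x-y|^{-2},\lambda^{-2}|x-y|^{-4}\}.
\end{equation}
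Therefore $\lambda PU=G_x+O(\lambda^{-1})$ in $L^{4/3}(\Omega)$. This identifies $\lambda^2$ times the last term of \eqref{resolv}, up to $O(\lambda^{-1})$.

For the middle term, note that $V(y)G_x(y)^2-V(x)|x-y|^{-4}=O(|x-y|^{\alpha-4})$ near $x$. So the limit defining $\psi$ exists, with error $O(r^\alpha)$ uniformly on $K$, and $\psi$ is continuous. Take $r=\lambda^{-1/2}$. Since $\int_0^Tt^3(1+t^2)^{-2}dt=\log T-\frac12+O(T^{-2})$, we have
\[
\int_{B_r(x)}V(\Gamma-H_x)^2\,dy=2\pi^2V(x)\big(\log(r\lambda)-\tfrac12\big)+O(r^\alpha\log\lambda).
\]
By \eqref{gam},
\[
\int_{\Omega\setminus B_r(x)}V(\Gamma-H_x)^2\,dy=\int_{\Omega\setminus B_r(x)}VG_x^2\,dy+O(\lambda^{-1})=2\pi^2(\psi(x)-V(x)\log r)+O(r^\alpha).
\]
Replacing $\Gamma-H_x$ by $\lambda PU$ changes the sum by $O(\lambda^{-2}\log\lambda)$. Inserting these formulas into \eqref{resolv} gives the claim.
\end{proof}

\section{\bf Lower bound. Preliminaries}\label{s3}

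In this section and the next we assume the hypotheses of Theorem \ref{main}. Constants depend only on $N$, $p$ and $M$. Integrals and norms on $\Sph^N$ refer to the uniform \emph{probability} measure.

Given $(x,\lambda)$, let $\Psi(y)\in\Sph^N$ be the inverse stereographic projection of $\lambda(y-x)$, and write
\begin{equation}\label{stereo}
u=k_N^{1/2}\,U_{x,\lambda}\cdot(\tilde u\circ\Psi),\qquad V=N(N-2)U_{x,\lambda}^{q-2}\cdot(W\circ\Psi),
\end{equation}
with $W=0$ outside $\Psi(\Omega)$. By conformal invariance, $\|u\|_q=\|\tilde u\|_q$, $\|W_-\|_{N/2}\le M/S_N$ and
\[
\int_\Omega(|\nabla u|^2+Vu^2)\,dy=S_NQ[\tilde u],\qquad Q[w]:=\int\big(\kappa|\nabla w|^2+(1+W)w^2\big),
\]
where $\kappa:=\frac4{N(N-2)}=\frac{q-2}N$. Let $X\subset H^1(\Sph^N)$ be the image of $H^1_0(\Omega)$. This space is preserved by multiplication with smooth functions and by truncation, and
\begin{equation}\label{sob}
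Q[w]\ge s\|w\|_q^2\qquad\text{for all }w\in X .
\end{equation}
By Hersch's lemma \cite{He} (see also \cite[Appendix B]{FL}), for each $u\not\equiv0$ one can choose $(x,\lambda)$ such that $\int|\tilde u|^q\,\omega\,d\omega=0$.

\subsection*{Convention}
Until the end of Section \ref{s4} we drop the tilde and fix $u\in X$ with
\begin{equation}\label{norm}
u\ge0,\qquad\int u^q=1,\qquad\int u^q\,\omega\,d\omega=0 .
\end{equation}
We put
\[
\nu:=Q[u]-s\ge0,\qquad\theta:=\nu+\delta,\qquad J:=1-\int u^2,\qquad A:=\{u>2\}.
\]

The quantity $J\in[0,1]$ measures the distance from $u$ to $1$. Indeed, let
\[
\rho:=u^2-1,\qquad R:=u^q-1-\tfrac q2\rho .
\]
By strict convexity of $t\mapsto t^{q/2}$, the function $R$ is comparable to $(u-1)^2$ outside $A$ and to $u^q$ on $A$. Since $\int R=\frac q2J$, we obtain
\begin{equation}\label{J}
J\asymp\int_{A^c}(u-1)^2+\int_Au^q,\qquad \|u^q-1\|_1\le CJ^{1/2},\qquad\Big|\int\rho\,\omega\,d\omega\Big|\le J .
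\end{equation}
For the last bound we used $\int\rho\,\omega=-\frac2q\int R\,\omega$, which follows from \eqref{norm}.

Let $\mu:=\kappa|\nabla u|^2+Wu^2\in L^1(\Sph^N)$. For smooth $g$, integration by parts gives
\begin{equation}\label{gsr}
Q[ug]=\int\mu g^2+\int u^2g\,(g-\kappa\Delta g).
\end{equation}
We apply this to the Sobolev optimizers on the sphere. They are indexed by the points $\xi=(\cosh\tau,\eta\sinh\tau)$, with $\tau\ge0$ and $\eta\in\Sph^N$, of the hyperboloid $\Hy^{N+1}$:
\[
v_\xi:=D_\xi^{-\frac{N-2}2},\qquad D_\xi(\omega):=\cosh\tau-\eta\cdot\omega\,\sinh\tau .
\]
They satisfy $v_\xi-\kappa\Delta v_\xi=v_\xi^{q-1}$ and $\int v_\xi^q=1$, and $D_\xi(\omega)$ is symmetric in $\eta$ and $\omega$. We write $\xi=(\tau,\eta)$, denote the point $\tau=0$ by $o$, and define
\[
\cT(\xi):=\int\mu\,v_\xi^2,\qquad\cP(\xi):=\int u^2v_\xi^q>0 .
\]
By \eqref{gsr}, \eqref{sob} and Jensen's inequality,
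\begin{equation}\label{basic}
\cT(\xi)+\cP(\xi)\ge s\Big(\int u^qv_\xi^q\Big)^{2/q}\ge s\,\cP(\xi).
\end{equation}
Note that $\cT(o)=\nu-\delta+J$ and $\cP(o)=1-J$. With $m_0(\tau):=\int v_\xi^2$, we have
\begin{equation}\label{means}
\int\cT(\tau,\eta)\,d\eta=m_0(\tau)\cT(o),\qquad\int\cP(\tau,\eta)\,d\eta=\cP(o).
\end{equation}

\begin{lem}\label{crude}
$J\le C\theta$.
\end{lem}

\begin{proof}
Let $\tau\le1$ and $z(\eta)=\int u^qv_\xi^q$, so that $\int z\,d\eta=1$. We have $v_\xi^q=1+N\tau\,\eta\cdot\omega+O(\tau^2)$. By \eqref{norm} and \eqref{J},
\[
|z-1|=\Big|\int(u^q-1)(v_\xi^q-1-N\tau\,\eta\cdot\omega)\,d\omega\Big|\le C\tau^2J^{1/2}.
\]
As $z^{2/q}\ge1+\frac2q(z-1)-C(z-1)^2$, it follows that $\int z^{2/q}d\eta\ge1-C\tau^4J$. Averaging the first inequality in \eqref{basic} over $\eta$ yields
\[
m_0(\nu-\delta+J)+1-J\ge1-\delta-C\tau^4J .
\]
Thus $(1-m_0-C\tau^4)J\le m_0\nu+(1-m_0)\delta\le\theta$. Since $1-m_0=\kappa\int|\nabla v_\xi|^2\ge c\tau^2$, it remains to fix $\tau$ small.
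\end{proof}

\section{\bf Lower bound. The main estimate}\label{s4}

We now improve Lemma \ref{crude} by a power of the deficit.

\begin{prop}\label{key}
$J\le C(\nu+\delta^p)$.
\end{prop}

By Lemma \ref{crude} and $J\le1$, we may assume that $0<\theta\le\theta_0$, with a small constant $\theta_0$ to be chosen. The main step is the following bound on $\mu$. Note that $p<q/2$ and $p'>\max\{2,N/2\}$.

\begin{lem}\label{mu}
For all $g\in W^{2,p'}(\Sph^N)$,
\[
\Big|\int\mu g\Big|\le C\,\theta\log^2(1/\theta)\,\|g\|_{W^{2,p'}} .
\]
\end{lem}

\begin{proof}
As a function of $\xi$, $D_\xi(\omega)$ satisfies $|\nabla_\Hy D|=D$ and $\Delta_\Hy D^{-a}=a(a-N)D^{-a}$. Together with \eqref{basic}, this gives
\begin{equation}\label{hyp}
\Delta_\Hy\cT=-2(N-2)\cT,\qquad\Delta_\Hy\cP=0,\qquad|\nabla_\Hy\cP|\le N\cP,\qquad\cT\ge-\theta\cP .
\end{equation}
Put $Y:=\cT+2\theta\cP$. Then $Y\ge\theta\cP>0$ and $Y\ge|\cT|$.

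\emph{Step 1: a gradient estimate.} Let $m_1(\tau):=\int v_\xi^2\,\eta\cdot\omega\,d\omega$. By rotation invariance,
\[
\int\cT(\tau,\eta)\,\eta\,d\eta=m_1(\tau)\int\mu\,\omega\,d\omega=\frac{m_1(\tau)}{N-2}\,\nabla_\Hy\cT(o).
\]
The length of the left side is at most $\int Y(\tau,\eta)\,d\eta$. By \eqref{means}, for fixed $\tau>0$ we obtain at the point $o$
\begin{equation}\label{grad}
|\nabla_\Hy\cT|\le\beta\,\cT+C_\tau\,\theta\cP,\qquad\beta:=(N-2)\frac{m_0(\tau)}{m_1(\tau)} .
\end{equation}
This used only that $\cT$ and $\cP$ are integrals of $v_\xi^2$ and $v_\xi^q$ against integrable densities, and that $\cT\ge-\theta\cP$. These properties are preserved by any isometry $L$ of $\Hy^{N+1}$. Indeed, $D_\xi(\omega)$ is the Minkowski product of $\xi$ with the null vector $(1,\omega)$. Hence $D_{L\xi}(\omega)=j(\omega)D_\xi(\gamma(\omega))$ for a smooth $j>0$ and a diffeomorphism $\gamma$ of the sphere. Thus \eqref{grad} holds at every point.

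As $\tau\to\infty$, the ratio $m_1/m_0$ is the mean of $t\in(-1,1)$ with respect to the weight
\[
(1-t\tanh\tau)^{2-N}(1-t^2)^{\frac{N-2}2}.
\]
For $N\ge4$ the limiting weight is not integrable at $t=1$, so $m_1/m_0\to1$. For $N=3$ it equals $(1+t)(1-t^2)^{-1/2}$, so $m_1/m_0\to\frac12$. Hence $\beta\to\beta_N:=\max\{N-2,2\}$. Since $p_N=1+2(N-2)/\beta_N^2$, we can fix $\tau$ such that
\begin{equation}\label{beta}
(p-1)\beta^2<2(N-2).
\end{equation}

\emph{Step 2: an $L^p$ bound at each scale.} By \eqref{hyp} and \eqref{grad}, $|\nabla_\Hy Y|\le\beta Y+C\theta\cP$. With $z=Y/(\theta\cP)\ge1$, we find
\[
\Delta_\Hy Y^p\le p\,(\theta\cP)^p\,z^{p-2}\big[(p-1)(\beta z+C)^2-2(N-2)z(z-2)\big]\le C(\theta\cP)^p ,
\]
because the bracket is negative for large $z$ by \eqref{beta}. Jensen's inequality gives $\int\cP(\tau,\eta)^pd\eta\le\int u^{2p}\le1$. Therefore $I(\tau):=\int Y(\tau,\eta)^pd\eta$ satisfies, by the divergence theorem,
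\[
I'(\tau)\le C\theta^p\,(\sinh\tau)^{-N}\int_0^\tau(\sinh t)^N\,dt\le C\theta^p .
\]
By Lemma \ref{crude}, $I(0)\le C\theta^p$. We conclude that
\begin{equation}\label{Tp}
\|\cT(\tau,\cdot)\|_p\le C\theta(1+\tau)\qquad\text{for all }\tau\ge0 .
\end{equation}

\emph{Step 3: summing the scales.} We have $\|\mu\|_1\le\int\mu+2\|W_-\|_{N/2}\le C$. By Minkowski's inequality and Lemma \ref{kernel}(a), $\|\cT(\tau,\cdot)\|_p\le Ce^{-c\tau}$. We use this for $\tau\ge c^{-1}\log(1/\theta)$, and \eqref{Tp} for smaller $\tau$, to get
\[
\int_0^\infty\|\cT(\tau,\cdot)\|_p\,d\tau\le C\theta\log^2(1/\theta).
\]
By Lemma \ref{kernel}(b), for smooth $g$,
\[
\int\mu g=c_N\int_0^\infty\!\!\int\cT(\tau,\eta)\,(-\Delta+N-2)g(\eta)\,d\eta\,d\tau .
\]
The claim follows by H\"older's inequality and density.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\zeta:=\min\{\rho,3\}$. By \eqref{J},
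\begin{equation}\label{zeta}
\int_{A^c}(u-1)^2+|A|\le\int\zeta^2\le CJ,\qquad\int\zeta^2\le\int\rho\zeta .
\end{equation}

\emph{Step 1: large values of $u$.} Let $w=(u-2)_+$ and $y=\|u\mathbf 1_A\|_q$. We have
\[
Q[u]=Q[u-w]+Q[w]+4\int(1+W)w,\qquad \|u-w\|_q^2\ge\|u-w\|_q^q\ge1-y^q .
\]
By \eqref{sob} and H\"older's inequality, it follows that
\[
s\|w\|_q^2\le\nu+y^q+4\|W_-\|_{N/2}\,\|w\|_q\,|A|^{1/q}.
\]
Since $s\ge\frac12$ and $y\le\|w\|_q+2|A|^{1/q}$, this gives $y^2\le C(\nu+y^q+|A|^{2/q})$. Now $y^q\le CJ\le C\theta_0$, so for small $\theta_0$ the term $y^q$ can be absorbed. Hence $y^q\le C(\nu+|A|)$. By \eqref{J} and \eqref{zeta},
\begin{equation}\label{Jz}
J\le C\Big(\nu+\int\rho\zeta\Big).
\end{equation}

\emph{Step 2: a substitute for the Euler--Lagrange equation.} Let $g$ be smooth with $|g|\le\frac12$. By \eqref{gsr},
\[
Q[u\sqrt{1+g}]=s+\nu+\int\mu g+\int u^2\Big(g-\frac\kappa2\Delta g\Big)+\frac\kappa4\int u^2\frac{|\nabla g|^2}{1+g}.
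\]
By \eqref{sob} and Jensen's inequality, the left side is at least $s(1+\int u^qg)$. Using $u^q-u^2=\frac{N\kappa}2\rho+R$ and $\int\Delta g=0$, we arrive at
\begin{equation}\label{EL}
\frac\kappa2\int\rho\,(\Delta+N)g\le\nu+\int\mu g+\frac\kappa2\int u^2|\nabla g|^2+\Big(\frac q2J+\delta\Big)\|g\|_\infty .
\end{equation}
By approximation, this also holds if $|g|\le\frac14$ and $g\in W^{2,r}$ for all $r<\infty$.

\emph{Step 3: choice of $g$.} Let $\Pi$ be the $L^2$ projection onto the span of the coordinate functions, which is the kernel of $\Delta+N$. Let $g_0$ solve $(\Delta+N)g_0=\zeta-\Pi\zeta$ with $\Pi g_0=0$. Since $|\zeta|\le3$, elliptic regularity and \eqref{zeta} give
\[
\|g_0\|_{W^{2,r}}\le C_r\|\zeta\|_r\le C_rJ^{1/r},\qquad2\le r<\infty .
\]
In particular, $\|g_0\|_{C^1}\le C$ and $\|g_0\|_\infty\le CJ^{1/p'}$. Using \eqref{J}, we also get
\[
\int u^2|\nabla g_0|^2\le4\|\nabla g_0\|^2+C\int_Au^q\le CJ,\qquad\Big|\int\rho\,\Pi\zeta\Big|\le CJ^{3/2}.
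\]
Insert $g=tg_0$ into \eqref{EL}, with $t>0$ so small that $|g|\le\frac14$. By \eqref{Jz} and Lemmas \ref{crude} and \ref{mu},
\[
J\le C\,\frac\nu t+C\,\theta\log^2(1/\theta)\,J^{1/p'}+C\,(t+J^{1/2})\,J ,
\]
with $C$ independent of $t$. For $t$ and $\theta_0$ small, the last term can be absorbed. Young's inequality then gives $J\le C\nu+C(\theta\log^2(1/\theta))^p$. This holds for every exponent in $(1,p_N)$. Using one slightly larger than $p$, we obtain $J\le C(\nu+\theta^p)\le C(\nu+\delta^p)$.
\end{proof}

\section{\bf Proof of the main results}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
Given $u$, choose $(x,\lambda)$ by Hersch's lemma, and transfer $k_N^{1/2}u$ to the sphere by \eqref{stereo}. Call the result $u$ again. Then $|u|$ satisfies \eqref{norm}, and $\nu=Q[|u|]-s=(\mathcal S_V[u]-S(V))/S_N$. Let $J=1-\int u^2$. By Proposition \ref{key} and \eqref{J},
\[
2\Big(1-\int|u|\Big)=J+\int(|u|-1)^2\le C(\nu+\delta^p).
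\]
Changing the sign of $u$ if necessary, assume that $t:=\int u_-^q\le\frac12$. Then
\[
s+\nu=Q[u_+]+Q[u_-]\ge s\big((1-t)^{2/q}+t^{2/q}\big)\ge s(1+ct^{2/q}),
\]
so $\int u_-^2\le t^{2/q}\le C\nu$. Since $u_-\le2u_-^2+2(|u|-1)^2$ pointwise, we conclude that
\begin{equation}\label{mean}
1-\int u\le C(\nu+\delta^p).
\end{equation}

Under \eqref{stereo}, the function $k_N^{1/2}P_VU_{x,\lambda}$ corresponds to the $h\in X$ with $Q(h,w)=\int w$ for all $w\in X$. Here $Q(\cdot,\cdot)$ is the bilinear form of $Q$. Also $k_N\cD_V(x,\lambda)=S_N(1-Q[h])$. Expanding $Q[u-h]=s+\nu-2\int u+Q[h]$, we find the identity
\begin{equation}\label{ident}
Q[u-h]+\Big(\frac{k_N}{S_N}\cD_V(x,\lambda)+\frac\delta s\Big)=\nu+2\Big(1-\int u\Big)+\frac{\delta^2}s .
\end{equation}
Both terms on the left are non-negative, the second by Lemma \ref{upper}. By \eqref{mean} and $p<2$, the right side is at most $C(\nu+\delta^p)$.

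Applying this along a minimizing sequence gives $0\le E(V)+S_N\delta/s\le C\delta^p$. This proves \eqref{main1}, because $\delta/s=\delta+O(\delta^2)$. Inequality \eqref{main2} follows from \eqref{ident}, the bound $E(V)\ge-S_N\delta/s$, and the coercivity estimate
\[
\|\nabla w\|^2\le\Big(1+\frac{M}{S(V)}\Big)\int_\Omega(|\nabla w|^2+Vw^2)\,dy,\qquad w\in H^1_0(\Omega).\qedhere
\]
\end{proof}

We call parameters $(x_\eps,\lambda_\eps)$ \emph{almost optimal} if $k_N\cD_{\eps V}(x_\eps,\lambda_\eps)=(1+o(1))E(\eps V)$. In view of \eqref{main3}, it remains to compute $E(\eps V)$ and to locate almost optimal parameters.

\begin{proof}[Proof of Theorem \ref{rough}]
We show at the same time that almost optimal parameters satisfy, along a subsequence, $x_\eps\to x_0\in\cM$ and \eqref{speed}. In each case below, a trial choice shows that $E(\eps V)<0$. By Proposition \ref{exp} and Lemma \ref{robin}(a), we may then assume for almost optimal parameters that
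\[
\lambda_\eps\to\infty,\qquad x_\eps\to x_0\in\overline\Omega,\qquad\phi_{\lambda_\eps}(x_\eps)\to\phi_*\in[\phi(x_0),\infty].
\]

\emph{The case $N\ge5$.} With $t=\eps\lambda^{N-4}$, formula \eqref{exp1} reads
\[
\eps^{-\frac{N-2}{N-4}}\cD_{\eps V}=(1+o(1))\gamma_N\phi_\lambda(x)\,t^{-\frac{N-2}{N-4}}+b_N(V(x_0)+o(1))\,t^{-\frac2{N-4}} .
\]
For $a,b>0$, the function $k_N\big(\gamma_Na\,t^{-\frac{N-2}{N-4}}-b_Nb\,t^{-\frac2{N-4}}\big)$ has its unique minimum at $t=(N-2)\gamma_Na/(2b_Nb)$. The minimal value is $-C_Na^{-\frac2{N-4}}b^{\frac{N-2}{N-4}}$. Fixing $x\in\cM$ and the corresponding $t$, we get
\[
\limsup\eps^{-\frac{N-2}{N-4}}E(\eps V)\le-C_N\sigma_N .
\]
Along almost optimal parameters, on the other hand,
\[
\liminf\eps^{-\frac{N-2}{N-4}}E(\eps V)\ge-C_N\,\phi_*^{-\frac2{N-4}}V_-(x_0)^{\frac{N-2}{N-4}}\ge-C_N\sigma_N .
\]
Hence equality holds throughout. Thus $x_0\in\cM$, $\phi_*=\phi(x_0)$, and $t$ converges to the minimum point, which is \eqref{speed}.

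\emph{The case $N=4$.} Now \eqref{exp1} reads
\begin{equation}\label{n4}
\lambda^2\cD_{\eps V}=2\pi^2\big((2+o(1))\phi_\lambda(x)+(V(x_0)+o(1))\,\eps\log\lambda\big).
\end{equation}
If $x\in\cM$ is fixed and $\eps\log\lambda$ equals a constant larger than $2/\sigma_4$, the right side has a negative limit. So $E(\eps V)<0$ and $\liminf\eps\log|E(\eps V)|\ge-4/\sigma_4$.

Along almost optimal parameters, \eqref{n4} gives $|E(\eps V)|\le C\lambda_\eps^{-2}\log\lambda_\eps$. Hence $\limsup\eps\log\lambda_\eps\le2/\sigma_4$. Since \eqref{n4} is negative, we also have
\[
\liminf\eps\log\lambda_\eps\ge\frac{2\phi(x_0)}{V_-(x_0)}\ge\frac2{\sigma_4}.
\]
Therefore $x_0\in\cM$, $\eps\log\lambda_\eps\to2/\sigma_4$ and $\eps\log|E(\eps V)|\to-4/\sigma_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
For $x\in K$ put
\[
\lambda^*_\eps(x):=\exp\Big(1+\frac{2\Phi_\eps(x)}{\eps|V(x)|}\Big),\qquad F_\eps(x):=\sqrt6\,\pi\,\eps\,|V(x)|\,\lambda^*_\eps(x)^{-2}.
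\]
We have $k_4=\sqrt6/\pi$. By Proposition \ref{exp4}, whenever $x\in K$ and $\lambda=t\lambda_\eps^*(x)\ge e^{1/(\sigma_4\eps)}$,
\begin{equation}\label{t}
-k_4\cD_{\eps V}(x,\lambda)=F_\eps(x)\,t^{-2}\big(1+2\log t+O(e^{-c/\eps})\big).
\end{equation}
For small $\eps$ this applies to $t=1$ and all $x\in K$. By the previous proof it also applies to almost optimal parameters. We may choose these so that $k_4\cD_{\eps V}\le(1-e^{-1/\eps})E(\eps V)$. Since $\max_{t>0}t^{-2}(1+a+2\log t)=e^a$, it follows that
\[
|E(\eps V)|=(1+O(e^{-c/\eps}))\max_KF_\eps .
\]
Together with \eqref{main3}, this is \eqref{four1}.

Next, $\Phi_\eps=\phi+\frac\eps2\psi+O(\eps^2)$ uniformly on $K$. Therefore
\begin{equation}\label{F}
F_\eps(x)=(1+O(\eps))\,\eps\,e^{-4/(\sigma_4\eps)}\,\cA(x)\exp\Big(-\frac4\eps\Big(\frac{\phi(x)}{|V(x)|}-\frac1{\sigma_4}\Big)\Big).
\end{equation}
The function $\phi/|V|-1/\sigma_4$ is continuous and non-negative on $K$, with zero set $\cM$. As $\cA$ is continuous, \eqref{four2} follows.
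\end{proof}

\begin{proof}[Proof of Theorem \ref{minim}]
By \eqref{main2} and \eqref{main3}, $u_\eps$ has the stated form with almost optimal parameters. So $x_0\in\cM$ and \eqref{speed} hold by the proof of Theorem \ref{rough}.

Assume now the hypotheses of Theorem \ref{four}. The function $t^{-2}(1+2\log t)$ attains its maximum $1$ only at $t=1$. Thus \eqref{t} forces $\lambda_\eps/\lambda^*_\eps(x_\eps)\to1$ and $F_\eps(x_\eps)/\max_KF_\eps\to1$. By \eqref{F}, the latter means that $\cA(x_0)=\max_\cM\cA$ and $\phi(x_\eps)/|V(x_\eps)|=1/\sigma_4+o(\eps)$. Inserting this into $\lambda_\eps^*(x_\eps)$ gives \eqref{speed4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) Take the unit ball with potential $-\eps$, and let $\delta=1-S(-\eps)/S_N$. Choose parameters with $k_N\cD_{-\eps}\le E(-\eps)+\delta^2$. They are almost optimal. Since $\int_{\Omega^c}U^q\,dy\ge c\lambda_\eps^{-N}$, Lemma \ref{upper} gives
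\[
E(-\eps)+S_N\delta\ge c\lambda_\eps^{-N}-C\delta^2 .
\]
If $N\ge5$, then $\lambda_\eps^{-N}\asymp\delta^{N/(N-2)}\gg\delta^2$ by \eqref{fkk} and \eqref{speed}. If $N=4$, then $\lambda_\eps^{-4}\asymp\eps^{-2}\delta^2$ by \eqref{four2} and \eqref{speed4}. This proves (a).

(b) Fix $a>0$. For $j\ge0$ let $Z_j$ be a maximal $d_j$-separated subset of $\{2^{-j-1}\le|y|\le2^{-j}\}$, and let $r_j=ad_j^2$. We take $d_j$ so small that $4r_j<d_j<2^{-j-2}$, and set
\[
\Omega:=B_1(0)\setminus\Big(\{0\}\cup\bigcup_{j\ge0}\bigcup_{z\in Z_j}\overline{B_{r_j}(z)}\Big).
\]
Each $x\in\Omega$ is within $d_j$ of some $z\in Z_j$, for some $j$. By \eqref{lowphi}, $\phi(x)\ge c(r_j/d_j^2)^{N-2}=ca^{N-2}$. This is at least $L$ for large $a$.

Fix $0\le\chi\in C_c^\infty(B_2(0))$ with $\chi=1$ on $B_1(0)$, and let
\[
h(y):=\min\{1,|y|^{2-N}\}+\sum_{j\ge0}2^{(j+2)(N-2)}\sum_{z\in Z_j}\chi\Big(\frac{y-z}{r_j}\Big).
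\]
The first term has Dirichlet integral $\gamma_N$. The $j$-th inner sum has Dirichlet integral at most $Cd_j^{-N}r_j^{N-2}=Ca^{N-2}d_j^{N-4}$. As $N\ge5$, we can choose the $d_j$ so small that $\|\nabla h\|^2\le4\gamma_N$.

Let $\Gamma_{0,\lambda}=\lambda^{(N-2)/2}U_{0,\lambda}$. The function $h$ is continuous away from $0$, and $h\ge|y|^{2-N}>\Gamma_{0,\lambda}$ on $\Omega^c\setminus\{0\}$. So $(\Gamma_{0,\lambda}-h)_+$ is bounded and has compact support in $\Omega\cup\{0\}$. Since a point has zero capacity, it belongs to $H^1_0(\Omega)$. By \eqref{super}, $\gamma_N\phi_\lambda(0)\le\|\nabla h\|^2$ for all $\lambda$. Thus $\phi(0)\le4$, and $0\in\overline\Omega$ by \eqref{lowphi}. The last assertion of (b) follows from Theorem \ref{rough}.
\end{proof}

\appendix
\section{Auxiliary results}

Let $\Gamma_{x,\lambda}:=\lambda^{\frac{N-2}2}U_{x,\lambda}=(\lambda^{-2}+|x-\cdot|^2)^{-\frac{N-2}2}$ and $H_{x,\lambda}:=(1-P)\Gamma_{x,\lambda}$. Then
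\[
\gamma_N\phi_\lambda(x)=\|\nabla H_{x,\lambda}\|^2=\min_{u\in H^1_0(\Omega)}\|\nabla(\Gamma_{x,\lambda}-u)\|^2 .
\]

\begin{lem}\label{robin}
Let $\Omega$ be open and bounded.

{\rm(a)} $\phi_\lambda(x)$ is continuous in $x$ and non-decreasing in $\lambda$. Hence $\phi$ is lower semicontinuous, and $\liminf\phi_\lambda(x)\ge\phi(x_0)$ as $x\to x_0$, $\lambda\to\infty$.

{\rm(b)} Locally uniformly in $x\in\Omega$, as $\lambda\to\infty$,
\[
\|\nabla(H_{x,\lambda}-H_x)\|=O(\lambda^{-2}),\qquad\phi_\lambda(x)=H_x(x)+O(\lambda^{-2}).
\]
The map $x\mapsto H_x$ is continuous from $\Omega$ to $\dot H^1(\R^N)$, and $\phi$ is continuous in $\Omega$.

{\rm(c)} For all $x\in\R^N$,
\begin{equation}\label{lowphi}
\gamma_N\phi(x)\ge S_N\Big(\int_{\Omega^c}|x-y|^{-2N}dy\Big)^{2/q}.
\end{equation}
In particular, $\phi=\infty$ outside $\overline\Omega$ and at boundary points with an exterior cone.
\end{lem}

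\begin{proof}
(a) Continuity is clear. Let $\Gamma=\Gamma_{x,\lambda}$, $h\in\dot H^1(\R^N)$ and $w=(h-\Gamma)_+$. Then $h=\min\{\Gamma,h\}+w$. The two summands have scalar product $\int\nabla\Gamma\cdot\nabla w\ge0$, because $\Gamma$ is superharmonic. Thus
\begin{equation}\label{super}
\|\nabla(\Gamma-(\Gamma-h)_+)\|=\|\nabla\min\{\Gamma,h\}\|\le\|\nabla h\| .
\end{equation}
Let $\lambda'>\lambda$ and $h=\Gamma_{x,\lambda'}-u$ with $u\in C_c^\infty(\Omega)$. Since $\Gamma_{x,\lambda'}\ge\Gamma$, the function $(\Gamma-h)_+$ is supported in $\operatorname{supp}u$. So $\gamma_N\phi_\lambda(x)\le\|\nabla h\|^2$. Taking the infimum over $u$ gives $\phi_\lambda\le\phi_{\lambda'}$.

(b) Let $\chi\in C_c^\infty(\Omega)$ equal $1$ near a given compact set of points $x$. Then
\[
H_{x,\lambda}=(1-P)\big((1-\chi)\Gamma_{x,\lambda}\big),\qquad H_x=(1-P)\big((1-\chi)|x-\cdot|^{2-N}\big),
\]
the second formula being the definition of the regular part on a general open set. This gives the first estimate, the continuity of $x\mapsto H_x$, and $\gamma_N\phi_\lambda(x)=\|\nabla H_x\|^2+O(\lambda^{-2})$. Moreover,
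\[
\|\nabla H_x\|^2=\lim_{\lambda\to\infty}\int\nabla H_{x,\lambda}\cdot\nabla H_x\,dy=\lim_{\lambda\to\infty}\int(-\Delta\Gamma_{x,\lambda})H_x\,dy=\gamma_NH_x(x),
\]
since $-\Delta\Gamma_{x,\lambda}$ is an approximate identity of mass $\gamma_N$.

(c) Apply the Sobolev inequality to $H_{x,\lambda}$, which equals $\Gamma_{x,\lambda}$ a.e.\ on $\Omega^c$, and let $\lambda\to\infty$.
\end{proof}

\begin{lem}\label{kernel}
Let $N\ge3$ and $\xi=(\tau,\eta)$.

{\rm(a)} For $1\le p<q/2$ there are $c,C>0$ with $\|v_\xi^2\|_p\le Ce^{-c\tau}$.

{\rm(b)} There is $c_N>0$ such that for all smooth $g$ and all $\omega\in\Sph^N$,
\[
g(\omega)=c_N\int_0^\infty\!\!\int v_{(\tau,\eta)}(\omega)^2\,(-\Delta+N-2)g(\eta)\,d\eta\,d\tau .
\]
\end{lem}

\begin{proof}
(a) We have $D_\xi(\omega)=e^{-\tau}+\frac12|\omega-\eta|^2\sinh\tau$. For $\tau\ge1$ and $0<a<1$, the weighted arithmetic-geometric mean inequality gives $D_\xi(\omega)\ge c\,e^{a\tau}|\omega-\eta|^{1+a}$. Since $v_\xi^2=D_\xi^{2-N}$, it suffices to choose $a$ with $(1+a)(N-2)p<N$.

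(b) Write $D=\cosh\tau-t\sinh\tau$ with $t=\eta\cdot\omega$. On functions of $t$, the spherical Laplacian acts as $(1-t^2)\partial_t^2-Nt\,\partial_t$. This gives
\[
\Delta D^{2-N}=(N-2)\big(D^{2-N}+(N-2)\cosh\tau\,D^{1-N}-(N-1)D^{-N}\big).
\]
Since $\sinh\tau\,\partial_\tau D=D\cosh\tau-1$, we can rewrite this as
\[
(-\Delta+N-2)D^{2-N}=(N-2)\,\partial_\tau K_\tau,\qquad K_\tau:=\sinh\tau\,D^{1-N}.
\]
Thus the double integral in (b), restricted to $\tau\le T$, equals $(N-2)\int K_Tg\,d\eta$. Taking $g=1$ shows that $\int K_T\,d\eta=\int_0^Tm_0(\tau)\,d\tau$, which has a finite positive limit by (a). Finally, $K_T\ge0$, and $K_T\to0$ uniformly away from $\eta=\omega$ as $T\to\infty$. Hence $K_T$ converges to a positive multiple of the Dirac mass at $\omega$, and (b) follows.
\end{proof}

\end{document}
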